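\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{convention}{Convention}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
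\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\IN}{\operatorname{in}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Kodaira dimension and square-free Groebner deformations]{Kodaira dimension of varieties with square-free Groebner deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13P10, 14D06; Secondary 13F55, 14J26, 14M22, 14M25.}
\keywords{Gr\"obner bases; square-free initial ideals; Kodaira dimension; rational connectedness; toric hypersurfaces.}

\begin{abstract}
We construct smooth projective varieties of every non-negative Kodaira dimension whose defining ideals have square-free initial ideals. In particular, a smooth complex variety with a square-free initial ideal need not be rationally connected, or even uniruled. Our smallest example is a fourfold. We also show that a smooth complex projective surface has an embedding with a square-free initial ideal if and only if it is rational.
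\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

Let $X$ be a projective variety over a field $K$. Following Huang, Tarasova, Varbaro, and Witt \cite{HTVW}, we say that $X$ is \emph{Herzog} if $X\cong\Proj(S/I)$, where $S$ is a standard graded polynomial ring and $I$ is a homogeneous ideal such that $\IN_<(I)$ is square-free for some monomial order. A basic problem is to decide which varieties are Herzog.

The first constraints came from connectedness \cite{KS,Var}. Conca and Varbaro \cite{CV} proved that the local cohomology modules of $S/I$ and $S/\IN_<(I)$ have the same Hilbert functions when $\IN_<(I)$ is square-free. Alan\'is-L\'opez, N\'u\~nez-Betancourt, and Ram\'irez-Moreno \cite{ANR} proved that the two rings also have the same connectedness dimension. For smooth $X$, a question of Conca and Varbaro, stated as a conjecture by Constantinescu, De Negri, and Varbaro \cite{CDV}, amounts to the vanishing
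$$H^i(X,\cO_X)=0\quad\hbox{for all } i>0.$$
This was proved for degree reverse lexicographic orders \cite{CDV}, for curves \cite{HTVW}, and recently, in characteristic zero, in general by Ramkumar \cite{Ram}.

In characteristic zero, the usual geometric reason for this vanishing is rational connectedness. The familiar smooth Herzog varieties, such as Grassmannians, toric varieties, and certain Fano hypersurfaces, are indeed rationally connected. It is therefore natural to ask whether all of them are. In this work we show that the answer is negative in a strong sense: every Kodaira dimension occurs.

\begin{theoremx}[Theorem \ref{ThmKodaira}]\label{MainA}
Let $K$ be an algebraically closed field.
\begin{enumerate}
\item There is a smooth Herzog fourfold over $K$ of Kodaira dimension zero.
\item For every $\kappa\geq1$, there is a smooth Herzog variety over $K$ of dimension $5\kappa$ and Kodaira dimension $\kappa$.
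\end{enumerate}
As a consequence, in characteristic zero there are smooth Herzog varieties that are not uniruled, and in every dimension at least four there is one that is not rationally connected.
\end{theoremx}

To our knowledge, no smooth Herzog variety of positive dimension and non-negative Kodaira dimension was known. There is none in dimension one, by the theorem on curves \cite{HTVW}. In dimension two, the vanishing above still allows Enriques surfaces and surfaces of general type with $p_g=0$. We rule these out and obtain a complete classification.

\begin{theoremx}[Theorem \ref{ThmSurfaces}]\label{MainB}
Let $X$ be a smooth projective surface over an algebraically closed field of characteristic zero. Then, $X$ is Herzog if and only if it is rational.
\end{theoremx}

Thus, in characteristic zero, three is the only dimension in which we do not know whether smooth Herzog varieties are rationally connected. We also do not know whether one of positive dimension can be of general type.

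The fourfold in Theorem \ref{MainA} compactifies a hypersurface $f=0$ in a five-dimensional torus, where $f$ has $32$ terms. The Newton polytope $P$ of $f$ has a point at lattice distance at least one from every supporting hyperplane. In other words, its Fine interior is not empty, which is the known criterion for non-negative Kodaira dimension (see Batyrev \cite{Bat}, and \cite{BKS} for examples with $p_g=0$). The new ingredient is an order on Laurent monomials, given by a convex function, for which the largest vertex of every translate of $P$ is detected by an infinitesimal condition (Theorem \ref{ThmLeading}). The set of leading monomials of multiples of $f$ is then closed under taking roots, and this yields a radical initial ideal.

\begin{convention}
The field $K$ is algebraically closed, and varieties are irreducible. A graded algebra is a finitely generated non-negatively graded $K$-algebra $R$ with $R_0=K$. We write $R^{(m)}=\bigoplus_{m\mid k}R_k$.
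\end{convention}

\section{Polyhedral Complexes and Initial Ideals}

We begin with a criterion for being Herzog. It combines toric face rings \cite{Sta} with the well-known relation between unimodular triangulations and square-free initial ideals \cite[Chapter 8]{Stu}.

\begin{definition}
Let $\cC$ be a finite complex of rational polytopes in $\RR^n$. The \emph{toric face ring} $K[\cC]$ has in degree $k\geq 1$ a basis of \emph{monomials} $[k,x]$, where $x\in|\cC|\cap\frac1k\ZZ^n$. We set
$$[k,x]\,[k',x']=\Big[k+k',\frac{kx+k'x'}{k+k'}\Big]$$
if $x$ and $x'$ lie in a common polytope of $\cC$. Otherwise, the product is zero.
\end{definition}

\begin{definition}
A \emph{weight} on a graded algebra $R$ is a function $\nu$ from the non-zero homogeneous elements of $R$ to a totally ordered abelian group such that
$$\nu(1)=0,\quad \nu(cf)=\nu(f),\quad \nu(f+g)\leq\max\{\nu(f),\nu(g)\},\quad \nu(fg)\leq\nu(f)+\nu(g)$$
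for $c\in K^*$, whenever the terms are defined. A weight filters each $R_k$, and we denote the associated graded algebra by $\gr R$.

We say that $R$ \emph{degenerates to} $\cC$ if, for some $m$ and some weight on $R^{(m)}$, there is a graded isomorphism $\gr R^{(m)}\cong K[\cC]^{(m)}$ under which every monomial is homogeneous for the weight.
\end{definition}

\begin{remark}\label{RemOperations}
A weight on $A$ induces one on every graded quotient $A/\p$, and $\gr(A/\p)=\gr A/\gr\p$. If $R$ and $R'$ degenerate to $\cC$ and $\cC'$, then their Segre product degenerates to $\cC\times\cC'$. To see this, we order pairs of weights lexicographically.
\end{remark}

\begin{example}\label{ExStar}
Let $\tau$ be a coordinate on $\PP^1$, and let $\cA\subseteq K$ be a finite non-empty set, viewed as a reduced divisor. Let $B_k=H^0(\PP^1,\cO(k\cA))$ and $y_\alpha=1/(\tau-\alpha)$. Then, $B_k$ has a basis formed by $1$ and the functions $y_\alpha^j$ with $\alpha\in\cA$ and $1\leq j\leq k$. We give weight $0$ to $1$ and weight $j$ to $y_\alpha^j$. If $\alpha\neq\beta$ and $i,j>0$, then $y_\alpha^iy_\beta^j$ has weight $\max\{i,j\}<i+j$. Hence, $B=\bigoplus_k B_k$ degenerates to the star
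$$\Gamma=\bigcup_{\alpha\in\cA}[0,e_\alpha]\subseteq\RR^{\cA},$$
and $y^j_\alpha\in B_k$ corresponds to $[k,\frac jke_\alpha]$.
\end{example}

\begin{theorem}[{Knudsen--Mumford--Waterman \cite[Chapter III, Theorem 4.1]{KKMS}}]\label{ThmKMW}
Let $\cC$ be a finite complex of lattice polytopes. There are an integer $k\geq1$, a triangulation of $k\cC$ into unimodular lattice simplices, and a function $\theta:|k\cC|\to\RR$ with the following property. On each polytope of $k\cC$, the function $\theta$ is convex and its domains of linearity are the maximal simplices in that polytope.
\end{theorem}

\begin{proposition}\label{PropCriterion}
If a graded algebra $R$ degenerates to a complex $\cC$, then $\Proj R$ is Herzog.
\end{proposition}

\begin{proof}
We apply Theorem \ref{ThmKMW} to a suitable dilation of $\cC$. We obtain a multiple $k$ of $m$, a unimodular triangulation $\Delta$ of $k\cC$, and a function $\theta$. Let $S$ be the polynomial ring with one variable $x_a$ for each vertex $a$ of $\Delta$. We map $x_a$ to a lift $f_a\in R_k$ of $[k,a/k]$, and we let $I$ be the kernel of $S\to R^{(k)}$. We compare monomials $\prod x_a^{i_a}$ first by degree, then by their weight $\sum i_a\nu(f_a)$, then by $\sum i_a\theta(a)$, and finally by any monomial order. This defines a monomial order $<$.

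Call a monomial of $S$ \emph{facial} if its support is a simplex of $\Delta$. By unimodularity, the facial monomials correspond bijectively to the monomials of $K[\cC]^{(k)}$. Hence, their images form a basis of $R^{(k)}$ adapted to the filtration. In particular, $S/I\cong R^{(k)}$.

Let $\mu$ be a monomial that is not facial, and let $\gamma$ be its weight. If its support does not lie in a polytope of $k\cC$, then its class in $\gr R^{(k)}$ in weight $\gamma$ is zero. Otherwise, this class is that of a facial monomial of weight $\gamma$, which has a smaller $\theta$-value by the property of $\theta$. In both cases, $\mu$ is congruent modulo $I$ to a linear combination of smaller monomials. Thus, $\IN_<(I)$ contains the Stanley--Reisner ideal of $\Delta$. The two ideals have the same Hilbert function, and so, they are equal.
\end{proof}

\section{Leading Vertices of a Five-Dimensional Polytope}

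In this section we introduce the Newton polytope of our examples, and we study the largest vertices of its translates.

\begin{notation}
Let $V=\{x\in\RR^6\;|\;x_1+\cdots+x_6=0\}$, with the standard inner product. A \emph{root} is a vector $e_i-e_j$ with $i\neq j$. For $1\leq i\leq6$ and for a subset $J\subseteq\{1,\dots,6\}$ with three elements, we set
$$\eps_i=e_i-\tfrac16(1,\dots,1),\qquad u_J=\tfrac12\Big(\sum_{j\in J}e_j-\sum_{j\notin J}e_j\Big).$$
Then, $\ip{\eps_i}{x}=x_i$ and $\ip{u_J}{x}=\sum_{j\in J}x_j$ for $x\in V$. Let $\cU=-\cU$ be the set of the $20$ vectors $u_J$, and let
$$\cP=\cU\cup\{\pm\eps_1,\dots,\pm\eps_6\},\qquad P=\conv(\cP).$$
Let $N\subseteq V$ be the lattice generated by $\cU$, and let $M=\{x\in V\;|\;\ip ux\in\ZZ\hbox{ for all }u\in\cU\}$ be its dual. For $\ell\in V$, we set
$$h(\ell)=\max_{p\in\cP}\ip\ell p,\qquad \Top(\ell)=\{p\in\cP\;|\;\ip\ell p=h(\ell)\}.$$
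\end{notation}

The configuration $\cP$ is a projection of the $56$ vertices of Gosset's classical polytope $3_{21}$, although we do not use this fact. We have $\ip{u_J}{u_{J'}}=|J\cap J'|-\frac32$, $\ip{u_J}{\eps_i}=\pm\frac12$, $|\eps_i|^2=\frac56$, and $\ip{\eps_i}{\eps_j}=-\frac16$ for $i\neq j$. It follows that
\begin{align}
&\ip uu=\tfrac32\quad\hbox{and}\quad\ip up=\pm\tfrac12&&\hbox{for }u\in\cU,\ p\in\cP\setminus\{\pm u\},\label{EqHalf}\\
&\ip pq\leq\tfrac12<\ip pp&&\hbox{for distinct }p,q\in\cP.\label{EqGram}
\end{align}
By \eqref{EqHalf}, $p\pm q\in M$ for all $p,q\in\cP$. By \eqref{EqGram}, $\cP$ is the set of vertices of $P$. If $r$ is a root, then $r\in N$, $h(r)=1$, and $\Top(r)$ has eight elements. For instance,
$$\Top(e_1-e_6)=\{\eps_1,-\eps_6\}\cup\{u_J\;|\;1\in J,\ 6\notin J\}.$$

\begin{lemma}\label{LemFaces}
If $\ell\in V$ is not a multiple of a root, then $\ip pq=\frac12$ for all distinct $p,q\in\Top(\ell)$. As a consequence, $\Top(\ell)$ has at most eight elements for every $\ell\neq0$.
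\end{lemma}

\begin{proof}
Let $\ell\neq0$ and $h=h(\ell)>0$. Suppose that $p,q\in\Top(\ell)$ and $\ip pq<\frac12$. We show that $\ell$ is a multiple of a root. Since $q\neq-p$, there are four cases, up to permuting coordinates and changing all signs.

If $p=u_J$ and $q=\eps_j$ with $j\notin J$, then $J$ indexes three largest coordinates of $\ell$. They are at least $\ell_j=h$, so $h\geq3h$, which is impossible.

If $p=\eps_1$ and $q=\eps_2$, then $\ell_1=\ell_2=h$. Any three coordinates have sum at most $h$, so $\ell_i\leq-h$ for $i\geq3$. This contradicts $\sum\ell_i=0$.

If $p=\eps_1$ and $q=-\eps_6$, then $\ell_1=h$ and $\ell_6=-h$. The other four coordinates have sum zero, and any two of them have non-positive sum. Hence, they vanish, and $\ell=h(e_1-e_6)$.

If $p=u_{123}$ and $q=u_{145}$, then $p+q=\eps_1-\eps_6$. Hence, $\eps_1,-\eps_6\in\Top(\ell)$, and the previous case applies.

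For the consequence, elements of $\cP$ with pairwise inner products $\frac12$ have a positive definite Gram matrix by \eqref{EqGram}. There are at most five of them.
\end{proof}

\begin{lemma}\label{LemP}
The following statements hold.
\begin{enumerate}
\item If $n\in N$ is not zero, then $h(n)\geq1$.
\item If $n\in V$ is not zero and $x\in\conv(\Top(n))$, then $\Top(x)\subseteq\Top(n)$.
\item For every $n\in V$, the differences of elements of $\Top(n)$ generate a saturated sublattice of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coordinates of $n$ are either all in $\ZZ$ or all in $\ZZ+\frac12$, and $h(n)\geq\max|n_i|$. If this maximum is less than $1$, then $n\in\cU$ and $h(n)=\frac32$.

(2) By \eqref{EqGram}, $\ip qx\leq\frac12$ for all $q\in\cP\setminus\Top(n)$. Thus, we are done if $h(x)>\frac12$. If $n$ is not a multiple of a root, we take $p\in\Top(n)$ with a positive coefficient in $x$. Then, $\ip px>\frac12$ by Lemma \ref{LemFaces}. Otherwise, we may assume that $n$ is a root. Then, $\ip nx=1$, and so, $h(x)\geq|x|^2\geq\frac12$. If $h(x)=\frac12$, then $x=n/2$ and $\Top(x)=\Top(n)$.

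(3) Every $x\in M$ satisfies $x_i-x_j\in\ZZ$ and $3x_i\in\ZZ$. After subtracting an integer multiple of $u_{123}-\eps_1=\frac13(-1,2,2,-1,-1,-1)$, we obtain an integer vector with $x_1=0$. This vector is a sum of roots $\eps_i-\eps_j$, which settles the case $n=0$. If $n=e_1-e_6$ and $\ip nx=0$, then the same vector is a sum of roots $e_b-e_c=u_{1ab}-u_{1ac}$ with $a,b,c\in\{2,3,4,5\}$. This settles the case of a root. In the remaining case, Lemma \ref{LemFaces} shows that at most one element of $\Top(n)$ is outside $\cU$. We write $\Top(n)=\{p_0,\dots,p_s\}$ with $p_1,\dots,p_s\in\cU\subseteq N$. The matrix $(\ip{p_i}{p_j-p_0})_{i,j\geq1}$ is the identity, and the claim follows.
\end{proof}

\begin{notation}
The ten hyperplanes $u^\perp$, $u\in\cU$, divide $V$ into closed five-dimensional cones, which we call \emph{chambers}. A \emph{wall} of a chamber is a hyperplane spanned by one of its facets. For a chamber $C$, let $g_C$ be the sum of the ten vectors in $\cU$ that are non-negative on $C$. We set
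$$\delta(x)=\tfrac12\sum_{u\in\cU}|\ip ux|.$$
Then, $\delta(x)\geq\ip{g_C}x$ for all $x$, with equality on $C$. If $r$ is a root, then $\delta(r)=6$.
\end{notation}

The next lemma is the reason for our choice of $P$.

\begin{lemma}\label{LemKey}
Let $C$ be a chamber, $x\in C$, and $\ell=g_C+x$. Then,
\begin{enumerate}
\item $h(\ell)>3$;
\item $\ip pq=\frac12$ for all distinct $p,q\in\Top(\ell)$;
\item if $p\in\cU$ and $p^\perp$ is a wall of $C$ that contains $x$, then $p\notin\Top(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\frac12\sum_{u\in\cU}\ip uy\ip uz$ on $V$ is invariant under permutations of the coordinates and has trace $15$. Hence, it equals $3\ip yz$. We deduce that
\begin{equation}\label{EqAverage}
\delta(y)\,h(z)\ \geq\sum_{u\in\cU,\ \ip uy>0}\ip uy\ip uz=3\ip yz\qquad\hbox{for all }y,z\in V.
\end{equation}

(1) If $x\neq0$, then \eqref{EqAverage} gives $\delta(x)h(\ell)\geq3\delta(x)+3|x|^2$, and we are done. If $x=0$, we take $y$ in the interior of $C$ and $z=g_C$. We get $h(g_C)\geq3$, and equality would force ten elements of $\cU$ to lie in $\Top(g_C)$. This is excluded by Lemma \ref{LemFaces}.

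(2) By Lemma \ref{LemFaces}, it suffices to rule out that $\ell=\lambda r$ for a root $r$ and $\lambda\geq0$. In that case, $\lambda>3$ by (1). Let $v=g_C-3r=(\lambda-3)r-x$. We have $\ip vr\leq\delta(r)-6=0$, and $\ip vx=\delta(x)-3\ip xr\geq0$ by \eqref{EqAverage}. Then,
$$|v|^2=(\lambda-3)\ip vr-\ip vx\leq0.$$
Thus, $g_C=3r$ and $h(g_C)=3$. This contradicts (1) for $x=0$.

(3) Let $p=u_J$. The elements of $\cU\setminus\{\pm p\}$ are the vectors $\pm q_{ab}$, where $q_{ab}=p-e_a+e_b$ for $a\in J$ and $b\notin J$. They satisfy $\ip{q_{ab}}p=\frac12$. We split the nine pairs $(a,b)$ into three bijections from $J$ to its complement. This splits the nine vectors $q_{ab}$ into three triples, each with sum $p$.

Since $p^\perp$ is a wall, there is a point of $C$ at which $p$ vanishes and no $q_{ab}$ does. Hence, each triple has a member that is negative on the interior of $C$. We conclude that
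$$\ip\ell p=\ip{g_C}p\leq\tfrac32+\tfrac12(6-3)=3<h(\ell).\qedhere$$
\end{proof}

The vectors $g_C+x$ are subgradients of $\delta(x)+\frac12|x|^2$. We order lattice points using a piecewise linear approximation of this function.

\begin{definition}\label{DefOrder}
For $m\geq1$, let $\eta_m:\RR\to\RR$ be the piecewise linear interpolation of $t^2/6$ at the points of $\frac1m\ZZ$. We set
$$\psi_m(x)=\tfrac12\sum_{u\in\cU}\eta_m(\ip ux),\qquad\varphi_m=\delta+\psi_m,$$
and we write $\partial\varphi_m(x)$ for the set of subgradients of the convex function $\varphi_m$ at $x$. We fix a total order $\prec$ on the vector space $V$ that is invariant under translations and positive scalings, for instance a lexicographic order. We write $x<_mx'$ if $\varphi_m(x)<\varphi_m(x')$, or if these values are equal and $x\prec x'$. For $p\in\cP$, we set
$$O^m_p=\{x\in V\;|\;p\hbox{ is the $\prec$-largest element of }\Top(\ell)\hbox{ for every }\ell\in\partial\varphi_m(x)\}.$$
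\end{definition}

\begin{remark}\label{RemPhi}
Let $\cH_m$ be the arrangement of the hyperplanes $\ip ux=j/m$, where $u\in\cU$ and $j\in\ZZ$.
\begin{enumerate}
\item The function $\varphi_m$ is affine on a segment if and only if no hyperplane of $\cH_m$ strictly separates its endpoints. In that case, the endpoints have a common subgradient.
\item The set $\partial\varphi_m(x)$ depends only on the relatively open cell of $\cH_m$ that contains $x$, and it contains $\partial\varphi_m(x')$ for all $x'$ near $x$. Hence, the sets $O^m_p$ are open unions of such cells. They are pairwise disjoint.
\item The subgradients of $\eta_m$ at $t$ are $t/3+O(1/m)$, so those of $\psi_m$ at $x$ are $x+O(1/m)$, uniformly in $x$. Moreover, $g_C$ is a subgradient of $\delta$ at every point of $C$. Therefore, if $m_i\to\infty$, $x_i\in O_p^{m_i}\cap C$, and $x_i\to x$, then $x\in C$ and $p\in\Top(g_C+x)$.
\end{enumerate}
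\end{remark}

We use outer normals to define normal fans. Lattice polytopes in $V$ have vertices in $M$.

\begin{theorem}\label{ThmLeading}
Let $\Sigma$ be the normal fan of a five-dimensional lattice polytope, and suppose that $\Sigma$ refines the normal fan of $P$. Then, there are a lattice polytope $\Pi$ with normal fan $\Sigma$ and an integer $m\geq1$ with the following property. For every positive multiple $k$ of $m$, every $x\in\Pi\cap\frac1kM$, and every $p\in\cP$, the following are equivalent:
\begin{enumerate}
\item[(a)] $x\in O^m_p$;
\item[(b)] for all $q\in\cP\setminus\{p\}$, the point $x+\frac1k(q-p)$ lies in $\Pi$ and is smaller than $x$ for $<_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that (b) implies (a), for any $\Pi$ and $m$. If $\ell\in\partial\varphi_m(x)$ and $q\neq p$, then
$$\tfrac1k\ip\ell{q-p}\leq\varphi_m\big(x+\tfrac1k(q-p)\big)-\varphi_m(x)\leq0.$$
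If $\ip\ell{q-p}=0$, then both inequalities are equalities, and so, $q\prec p$. Hence, $x\in O^m_p$.

We now choose $\Pi$. Let $\Pi_1$ be a lattice polytope with normal fan $\Sigma$, and let $\Pi=\Pi_1+2aP$ for a positive integer $a$. This is a lattice polytope with normal fan $\Sigma$. Let $n$ be the outer normal of a facet of $\Pi$. If $x$ lies on this facet and $C$ is a chamber, then $(g_C+x)/2a$ is at distance $O(1/a)$ from $\conv(\Top(n))$. By Lemma \ref{LemP}(2), this compact set lies in the open set $\{\ell\;|\;\Top(\ell)\subseteq\Top(n)\}$. Thus, we can fix $a$ so large that
\begin{equation}\label{EqBoundary}
\Top(g_C+x)\subseteq\Top(n)
\end{equation}
for all such $n$, $x$, and $C$.

Suppose that for no $m$ does (a) always imply (b). Then, there are $m_i\to\infty$, multiples $k_i$ of $m_i$, and points $x_i\in\Pi\cap\frac1{k_i}M$ that satisfy (a) but not (b). We pass to subsequences freely. In particular, we assume that $x_i\to x\in\Pi$, and that $p$ and all further choices from finite sets do not depend on $i$.

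Suppose that $x_i+\frac1{k_i}(q-p)$ violates the inequality of the facet of $\Pi$ with outer normal $n$. Then, $x$ lies on this facet and $\ip n{q-p}>0$, so $p\notin\Top(n)$. On the other hand, if $C$ is a chamber that contains the $x_i$, then $p\in\Top(g_C+x)$ by Remark \ref{RemPhi}(3). This contradicts \eqref{EqBoundary}. Hence, all the points $x_i+\frac1{k_i}(q-p)$ lie in $\Pi$.

Since (b) fails, the largest of these points is $x_i'=x_i+\frac1{k_i}(p'-p)$ for some $p'\neq p$. We have $x_i'\to x$, and $x'_i\in O_{p'}^{m_i}$ by the first paragraph. From now on, the roles of $(x_i,p)$ and $(x_i',p')$ are symmetric. We write
$$k_ix_i=y_i+p,\qquad k_ix'_i=y_i+p'.$$
Both points lie in $M$, so $\ip u{y_i}\in\ZZ+\frac12$ for all $u\in\cU$. There are two cases.

\emph{Case 1: no hyperplane $u^\perp$ strictly separates $x_i$ and $x'_i$.} Then, both points lie in one chamber $C$, and so, $p,p'\in\Top(g_C+x)$. By Lemma \ref{LemKey}(2), $\ip p{p'}=\frac12$. Together with \eqref{EqHalf}, this gives $|\ip u{p-p'}|\leq1$ for all $u\in\cU$. Thus, no integer lies strictly between the integers $\ip u{k_ix_i}$ and $\ip u{k_ix'_i}$. Since $m_i$ divides $k_i$, no hyperplane of $\cH_{m_i}$ strictly separates $x_i$ and $x'_i$. By Remark \ref{RemPhi}(1), they have a common subgradient $\ell$. Both $p$ and $p'$ are then the $\prec$-largest element of $\Top(\ell)$, a contradiction.

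\emph{Case 2: some hyperplane $u^\perp$ strictly separates $x_i$ and $x'_i$.} Exchanging the two points and replacing $u$ with $-u$ if necessary, we may assume that $\ip u{y_i}<0<\ip u{y_i+p}$. By \eqref{EqHalf}, this forces $u=p$ and $\ip p{y_i}=-\frac12$. For $q\in\cU\setminus\{\pm p\}$ and $0\leq s<1$, we have
$$\ip q{y_i+sp}=\ip q{y_i}\pm\tfrac s2\neq0,$$
whereas $\ip p{y_i+sp}$ vanishes exactly at $s=\frac13$. Hence, the points $y_i+sp$ with $\frac13\leq s\leq1$ lie in a chamber $C$ that has $p^\perp$ as a wall. In particular, $x_i\in C$, and so, $p\in\Top(g_C+x)$. Since $\ip p{x_i}=1/k_i$, we also have $x\in p^\perp$. This contradicts Lemma \ref{LemKey}(3).
\end{proof}

\section{Applications to Kodaira dimension}

In this section we apply Theorem \ref{ThmLeading} to hypersurfaces with Newton polytope $P$. We treat a single hypersurface and a family over $\PP^1$ at the same time.

\begin{notation}\label{NotX}
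Let $\Sigma'$ be the fan over the faces of the convex hull of the roots. We choose a smooth projective fan $\Sigma$, with respect to $N$, that refines both $\Sigma'$ and the normal fan of $P$ \cite[Theorems 6.1.18 and 11.1.9]{CLS}. We take $\Pi$ and $m$ as in Theorem \ref{ThmLeading}. Let $T$ be the toric variety of $\Pi$. It is a smooth projective fivefold with torus $\Spec K[M]$.

Let $Y$ be either a point or $\PP^1$. We set $\mathcal L=\cO_Y$ in the first case, and $\mathcal L=\cO_{\PP^1}(3)$ in the second. We fix $p_0\in\cP$ and general sections $c_p\in H^0(Y,\mathcal L)$ for $p\in\cP$. The polytope $P-p_0$ defines a line bundle $\mathcal M$ on $T$, which is generated by the characters $\chi^{p-p_0}$. We let $X\subseteq T\times Y$ be the zero scheme of
$$f=\sum_{p\in\cP}c_p\,\chi^{p-p_0}\in H^0(T\times Y,\mathcal M\boxtimes\mathcal L).$$
\end{notation}

When $Y$ is a point and $K=\mathbb C$, the Kodaira dimension of $X$ can also be obtained from Batyrev's general formula \cite{Bat}. We give a direct argument that works in every characteristic.

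\begin{proposition}\label{PropKappa}
The scheme $X$ is a smooth projective variety of dimension $4+\dim Y$ and Kodaira dimension $\dim Y$.
\end{proposition}

\begin{proof}
The linear system in which $f$ moves has no base points, and it embeds $\Spec K[M]\times Y$ by Lemma \ref{LemP}(3). Hence, $X$ is irreducible \cite[Th\'eor\`eme 6.3]{Jou}.

Let $O\subseteq T$ be a torus orbit, and let $n$ lie in the relative interior of its cone. On $O\times Y$, the linear system is spanned by the products of $H^0(Y,\mathcal L)$ with the characters $\chi^{p-p_1}$, where $p_1\in\Top(n)$ is fixed and $p\in\Top(n)$. By Lemma \ref{LemP}(3), the associated map is the projection to $O'\times Y$, for a direct factor $O'$ of the torus $O$, followed by an embedding. By Bertini's Theorem, $X$ cuts $O\times Y$ in a smooth, possibly empty, divisor. Since this holds for every orbit, $X$ is smooth.

For each primitive outer facet normal $n\in N$ of $\Pi$, let $D_n\subseteq T\times Y$ be the corresponding divisor. Then, $\ord_{D_n}\chi^z=-\ip nz$, and $\mathcal M$ is represented by $\sum_n(h(n)-\ip n{p_0})D_n$. Since $2p_0\in M$, the divisor $\sum_n\ip n{2p_0}D_n$ is principal. By adjunction,
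$$\omega_X^{\otimes2}\cong\cO_X(\Theta)\otimes\pi^*(\omega_Y\otimes\mathcal L)^{\otimes2},\qquad\Theta=\sum_n(2h(n)-2)D_n|_X,$$
where $\pi:X\to Y$ is the projection. By Lemma \ref{LemP}(1), $\Theta$ is effective. The roots do not contribute to it.

Let $T'$ be the toric variety of $\Sigma'$, and let $X'\subseteq T'\times Y$ be the image of $X$. The morphism $X\to X'$ is birational, and we claim that it contracts every component of $\Theta$. If $n$ is not a root, then $D_n$ maps into $Z\times Y$, where $Z$ is the closure of an orbit of codimension two in $T'$. Thus, it suffices to show that $Z\times Y\not\subseteq X'$. The cone of $Z$ is spanned by two roots $r,r'$ that form an edge of the convex hull of the roots. Such a pair has the form $\pm\{e_i-e_j,e_i-e_l\}$, so $p=\pm\eps_i$ lies in $\Top(r)\cap\Top(r')$. Then, $\chi^{p_0-p}f$ is regular over the affine chart of this cone and vanishes on $X'$. Its constant term $c_p$ is not zero, so it does not vanish identically on $Z\times Y$. This proves the claim.

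By the claim, the push-forward of $\cO_X(j\Theta)$ to the normalization of $X'$ is the structure sheaf for all $j\geq0$. Hence,
$$H^0(X,\omega_X^{\otimes2j})\cong H^0\big(X,\pi^*(\omega_Y\otimes\mathcal L)^{\otimes2j}\big).$$
Since $\pi$ is surjective and $\omega_Y\otimes\mathcal L$ is ample, the Kodaira dimension of $X$ is $\dim Y$.
\end{proof}

\begin{proposition}\label{PropDegenerate}
We have $X\cong\Proj R$ for a graded algebra $R$ that degenerates to a polyhedral complex.
\end{proposition}

\begin{proof}
If $Y=\PP^1$, let $\cA_p$ be the set of the three simple zeros of $c_p$, and let $\cA=\bigcup_p\cA_p$. We may assume that $\infty\notin\cA$, and we take $B$ and $\Gamma$ as in Example \ref{ExStar}. If $Y$ is a point, we set $\cA=\cA_p=\emptyset$, $B_k=K$, and $\Gamma=\{0\}$. Let
$$A=\bigoplus_{m\mid k}A_k,\qquad A_k=\bigoplus_{x\in\Pi\cap\frac1kM}B_k\,\chi^{kx}.$$
This is the section ring of an ample line bundle on $T\times Y$. Let $\p\subseteq A$ be the ideal of $X$, and let $R=A/\p$. Then, $\Proj R\cong X$.

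If $b\in B_k$ is a basis element of weight $j$, we give $b\chi^{kx}$ the weight $(k\varphi_m(x),kx,j)$. These triples are ordered lexicographically, using $\prec$ in the middle entry. Since $\varphi_m$ is convex, this defines a weight on $A$. Let $\cC$ be the subdivision of $\Pi$ cut out by $\cH_m$. By Remark \ref{RemPhi}(1) and Example \ref{ExStar}, $\gr A=K[\cC\times\Gamma]^{(m)}$. We claim that $\gr\p$ is spanned by the monomials $[k,(x,s)]$ with $(x,s)$ in
$$\Omega=\bigcup_{p\in\cP}(O^m_p\cap\Pi)\times\big(\Gamma\setminus\{e_\alpha\;|\;\alpha\in\cA_p\}\big).$$

For $y\in p_0+M$, we set $f_y=\sum_pc_p\chi^{y+p}$. An element of $\p_k$ is divisible by $f$ on $\Spec K[M]\times Y$. Hence, it is a finite sum $\sum_yb_yf_y$ with $b_y\in H^0(Y,\cO(k\cA)\otimes\mathcal L^{-1})$. The Newton polytope of a product is the sum of the Newton polytopes of the factors, and so, $y+P\subseteq k\Pi$ whenever $b_y\neq0$. Conversely, every such sum lies in $\p_k$.

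For $y$ with $y+P\subseteq k\Pi$, let $x(y)=(y+p)/k$ be the largest vertex of $(y+P)/k$ for $<_m$. By Theorem \ref{ThmLeading}, $x(y)\in O^m_p$, and every point of $O^m_p\cap\Pi\cap\frac1kM$ arises in this way. Since the sets $O^m_p$ are disjoint, $x(y)$ determines $p$, and so, it determines $y$. Thus, leading terms do not cancel in $\sum_yb_yf_y$. We conclude that the initial forms of elements of $\p_k$, for the first two entries of the weight, are exactly the elements $b\chi^{kx}$ such that, for some $p$,
$$x\in O^m_p\cap\Pi\cap\tfrac1kM\quad\hbox{and}\quad b\in c_p\,H^0(Y,\cO(k\cA)\otimes\mathcal L^{-1})=H^0(Y,\cO(k\cA-\cA_p)).$$
The last space is spanned by the basis elements of $B_k$ other than $y_\alpha^k$ for $\alpha\in\cA_p$. The claim follows.

The set $\Omega$ does not depend on $k$. By Remark \ref{RemPhi}(2), it is open in $\Pi\times\Gamma$, and it is a union of relative interiors of polytopes of $\cC\times\Gamma$. Hence, its complement is the support of a subcomplex $\cC'$, and $\gr R=K[\cC']^{(m)}$ by Remark \ref{RemOperations}.
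\end{proof}

\begin{theorem}\label{ThmKodaira}
Over every algebraically closed field, there is a smooth Herzog fourfold of Kodaira dimension zero. For every $\kappa\geq1$, there is a smooth Herzog variety of dimension $5\kappa$ and Kodaira dimension $\kappa$. As a consequence, in characteristic zero there are smooth Herzog varieties that are not uniruled, and in every dimension $d\geq4$ there is one that is not rationally connected.
\end{theorem}

\begin{proof}
Let $X_4$ and $X_5$ be the varieties in Notation \ref{NotX} for $Y$ a point and for $Y=\PP^1$, respectively. Since a polynomial ring is the toric face ring of a simplex, Proposition \ref{PropDegenerate}, Remark \ref{RemOperations}, and Proposition \ref{PropCriterion} show that every product of copies of $X_4$, $X_5$, and projective spaces is Herzog. By Proposition \ref{PropKappa}, $X_4$ has Kodaira dimension zero, and the product of $\kappa$ copies of $X_5$ has Kodaira dimension $\kappa$.

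In characteristic zero, a smooth projective uniruled variety has no pluricanonical forms \cite[Corollary IV.1.11]{Kol}. Hence, these varieties are not uniruled. The variety $X_4\times\PP^{d-4}$ maps onto $X_4$, and so, it is not rationally connected.
\end{proof}

\section{Applications to surfaces}

In this section $K$ has characteristic zero. We first apply Proposition \ref{PropCriterion} to rational surfaces.

\begin{proposition}\label{PropRationalHerzog}
Every smooth projective rational surface $X$ is Herzog.
\end{proposition}

\begin{proof}
Any two points of $X$ lie on a very free rational curve \cite[Theorem IV.3.9]{Kol}. Such a curve is nef and big, so only finitely many curves have intersection number zero with it. Hence, there are finitely many very free maps $g_i:\PP^1\to X$ such that every curve in $X$ has positive intersection with one of their images. After composing with covers of $\PP^1$, we may assume that $H^1(\PP^1,g_i^*T_X(-4))=0$. Then, the deformations of $g_i$ can be prescribed freely along any subscheme of length four. By a dimension count, general deformations of the $g_i$ are immersions, birational onto their images $C_i$, and $D=\sum_iC_i$ is a reduced nodal curve. It is ample by Nakai's criterion, and so, it is connected.

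Let $n_i$ be the number of points of the normalization of $C_i$ that lie over nodes of $D$. By adjunction, $D\cdot C_i=n_i-K_X\cdot C_i-2\geq n_i$. Thus, $g_i^*\cO(D)\cong\cO(\cA_i)$ for a reduced divisor $\cA_i$ that contains these $n_i$ points. We use the bases in Example \ref{ExStar} on each component, extended by zero to the other components. For $k\geq 1$, the only basis element of degree $k$ that does not vanish at $\alpha$, as a section, is $y_\alpha^k$. We rescale the $y_\alpha$ so that $y_\alpha$ and $y_{\alpha'}$ agree at the node whenever $\alpha$ and $\alpha'$ lie over the same node. It follows that $H^1(D,\cO_D(kD))=0$ for $k\geq1$. Moreover, we obtain a basis of $H^0(D,\cO_D(kD))$ by replacing each such pair $y^k_\alpha,y^k_{\alpha'}$ with $y^k_\alpha+y^k_{\alpha'}$.

Let $R=\bigoplus_{k\geq0}H^0(X,\cO(kD))$, and let $t\in R_1$ define $D$. Since $H^1(X,\cO_X)=0$, induction gives $H^1(X,\cO(kD))=0$ for all $k\geq0$. Hence, $R/tR=\bigoplus_{k\geq0}H^0(D,\cO_D(kD))$.

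In degree $k$, we give $y_\alpha^j$ the weight $(j,|2j-k|)$ for $0\leq j\leq k$, ordered lexicographically. This refines the weight in Example \ref{ExStar}, and it has the effect of subdividing each edge of the star at its midpoint. It induces a weight $\nu$ on $R/tR$. Then, $\gr(R/tR)$ is the Stanley--Reisner ring of the simple graph obtained from the subdivided stars by identifying $e_\alpha$ with $e_{\alpha'}$ for each node. Its variables have degree two at the midpoints, and degree one at the other vertices.

Finally, for $g\in R\setminus tR$ homogeneous, we give $t^ag$ the weight $(-a,\nu(g|_D))$. Then, $\gr R=\gr(R/tR)[t]$ is a positively graded Stanley--Reisner ring. It is the toric face ring of the complex in which a variable $v$ is placed at $e_v/\deg(v)$. By Proposition \ref{PropCriterion}, $X$ is Herzog.
\end{proof}

For the converse, we recall two results on rational singularities.

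\begin{theorem}[{\cite[Theorem 5.1]{Sch}}]\label{ThmSchwede}
Let $Z$ be a reduced scheme of finite type over $K$, and let $H\subseteq Z$ be a Cartier divisor. If $H$ has Du Bois singularities and $Z\setminus H$ is smooth, then $Z$ has rational singularities.
\end{theorem}

\begin{theorem}[{\cite[Theorem 12.1]{Lip}}]\label{ThmLipman}
On a resolution of the local ring of a rational surface singularity, every line bundle with non-negative degree on all exceptional curves is globally generated.
\end{theorem}

We also use two standard properties of a rational surface singularity. The exceptional curves of a resolution are rational, and a $2$-form that is regular on a punctured neighborhood is regular on the resolution.

\begin{theorem}\label{ThmSurfaces}
A smooth projective surface $X$ over $K$ is Herzog if and only if it is rational.
\end{theorem}

\begin{proof}
One implication is Proposition \ref{PropRationalHerzog}. Suppose that $X=\Proj(K[x_0,\dots,x_n]/I)$ and that $\IN_<(I)$ is square-free. Then, $I$ is prime, and we may assume that it contains no variable.

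We start by constructing another model of $X$. There is $w\in\ZZ^{n+1}$ with distinct coordinates such that $\IN_w(I)=\IN_<(I)$ \cite[Proposition 1.11]{Stu}. Since $I$ is homogeneous, we may assume that $0=w_0<w_i$ for $i\geq1$. Let $J\subseteq K[x_1,\dots,x_n]$ be the ideal of the smooth affine surface $U=X\setminus V(x_0)$. Since $w_0=0$, we obtain $\IN_w(J)$ from $\IN_w(I)$ by setting $x_0=1$. In particular, it is square-free. Let $A$ be the quotient of $K[t,x_1,\dots,x_n]$ by the homogenization of $J$, where $\deg t=1$ and $\deg x_i=w_i$. Then, $A$ is a three-dimensional domain, $A_t\cong\cO(U)[t^{\pm1}]$, and $A/tA$ is the Stanley--Reisner ring of a graph $\Lambda$ without isolated vertices. Since $A_t$ is normal and $A/tA$ is reduced, $A$ is normal.

The normal projective surface $X'=\Proj A$ contains $U$. The complement is the union of the curves $\Proj K[x_i,x_j]\cong\PP^1$ over the edges $\{i,j\}$ of $\Lambda$. It is the support of the ample $\QQ$-Cartier divisor $D$ given by $\frac1{w_i}\Div(t^{w_i}/x_i)$ where $x_i\neq0$. For a vertex $i$ of $\Lambda$, let $o_i\in X'$ be the corresponding coordinate point. For $d\geq1$, we set
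$$Z_{i,d}=\Spec A[s]/(x_i-1,\ s^d-t).$$
This surface is finite over the chart $x_i\neq0$ of $X'$ and \'etale over $U$. The divisor $s=0$ is a reduced union of coordinate axes, which is Du Bois, and its origin is the only point over $o_i$. Hence, $Z_{i,d}$ is smooth away from the origin, and it has a rational singularity there by Theorem \ref{ThmSchwede}. The chart $x_i\neq0$ is the quotient of $Z_{i,1}$ by the group of $w_i$-th roots of unity. The stabilizer of a non-zero point of an axis fixes that axis pointwise, so it acts by reflections. Thus, $X'$ and the support of $D$ are smooth away from the points $o_i$.

Let $\pi:\widetilde X\to X'$ be a resolution that is an isomorphism away from the $o_i$, and such that the reduced divisor $E=\sum_jE_j=\widetilde X\setminus U$ has simple normal crossings. We write $\pi^*D=\sum_ja_jE_j$, where $a_j>0$. A component $E_j$ that is not $\pi$-exceptional is a smooth rational curve that meets the other components in at most two points. Hence,
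\begin{equation}\label{EqAdjunction}
(K_{\widetilde X}+E)\cdot E_j\leq0\quad\hbox{if $E_j$ is not exceptional.}
\end{equation}

We now show that $X$ is birationally ruled. If not, then $\widetilde X$ maps to a minimal model with nef canonical divisor. Thus, a non-zero rational $2$-form $\omega$ on $\widetilde X$ has divisor $H+F$, where $H$ and $F$ are integral divisors, $H$ is nef, and $F$ is effective. We set
$$b_j=1+\mult_{E_j}F,\qquad\lambda=\min\{b_j/a_j\;|\;E_j\hbox{ is not exceptional}\}>0.$$

We claim that $b_l\geq\lambda a_l$ also holds for each component $E_l$ over a point $o_i$. We fix $d$, and we work over a small neighborhood of the origin in $Z_{i,d}$. Let $\widetilde Z\to Z_{i,d}$ be a resolution that is an isomorphism away from the origin, admits a compatible morphism $\rho:\widetilde Z\to\widetilde X$, and contains a curve $G_l$ that dominates $E_l$. By Theorem \ref{ThmLipman}, there is a rational function $g$ such that $\Div(g)+\rho^*H$ is effective and does not contain $G_l$. Let $c=\lceil\lambda d\rceil-1$ and $\omega'=gs^{-c}\rho^*\omega$. If a curve $G\subseteq\widetilde Z$ dominates $E_j$ with ramification index $e$, then $\ord_G(s)=ea_j/d$ and $\ord_G(\rho^*\omega)+1=e(\mult_{E_j}H+b_j)$. Hence,
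$$\ord_G(\omega')+1\geq e\Big(b_j-\frac cd\,a_j\Big),\quad\hbox{with equality for }G=G_l.$$
Since $c/d<\lambda$, the right-hand side is positive when $E_j$ is not exceptional. The form $\omega'$ is also regular over $U$. Thus, it is regular on a punctured neighborhood of the origin, and so, it is regular along $G_l$. This gives $b_l>ca_l/d$. The claim follows by letting $d\to\infty$.

By the claim, $F+E-\lambda\pi^*D$ is effective. It does not contain some non-exceptional component $E_j$, by the choice of $\lambda$. Then,
$$(K_{\widetilde X}+E)\cdot E_j=H\cdot E_j+(F+E-\lambda\pi^*D)\cdot E_j+\lambda\,\pi^*D\cdot E_j>0,$$
because $D$ is ample. This contradicts \eqref{EqAdjunction}, so $X$ is birationally ruled.

If $X$ is not rational, then $\widetilde X$ maps onto a curve of positive genus. Every $E_j$ is rational, because the exceptional ones are dominated by exceptional curves of rational singularities. Hence, $E$ lies in finitely many fibers. A general fiber is then a complete curve in the affine surface $U$, which is impossible. We conclude that $X$ is rational.
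\end{proof}

\end{document}
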